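# The angle threshold of Ruppert's algorithm is less than 30°

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruppert's algorithm refines a Delaunay triangulation until no angle is smaller than a given bound α. It was conjectured to terminate with a well-graded mesh for every α < 30°, and the known counterexamples all need acute angles between input segments. We refute the conjecture without acute angles. For α > 29.11°, the algorithm can run forever on three segments that meet at obtuse angles. For α ≥ 29.72°, it can lose its grading on two points in a square, and with high probability it can do so on random points. We also prove termination on all non-acute inputs for α ≤ 26.45°, and show that the termination threshold for point sets is exactly 30°.

## 1 Introduction

We give new limits on the angles that Ruppert's Delaunay refinement algorithm [8] can guarantee. Its input consists of finitely many vertices and non-crossing segments, called *features*, including the boundary of an enclosing square. We call the input a *point set* if the four sides are its only segments, and *non-acute* if segments meet only at angles of at least 90°.

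The current vertices divide the segments into *subsegments*. A point other than an endpoint *encroaches* on a subsegment if it lies in the disk having that subsegment as diameter. A triangle is *skinny* if it has an angle smaller than α. The algorithm repeats the following steps for as long as one applies.

- **(a)** If a vertex encroaches on a subsegment, split the subsegment at its midpoint.
- **(b)** Otherwise, choose a skinny Delaunay triangle. If its circumcenter encroaches on any subsegments, *reject* it and split those subsegments. If not, insert it.

The choices are left free, and any sequence of them is an *execution*. Our results hold whether the diametral disks are open or closed.

The *local feature size* lfs(z) is the radius of the smallest disk about z that meets two disjoint features. The algorithm is *well graded* on a class of inputs if there is a constant C such that, in every execution, each vertex v stays at distance at least lfs(v)/C from all the others. Grading bounds the output size by O(∫ lfs⁻²), which is the basis of the algorithm's size optimality.

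Ruppert proved termination and grading on non-acute inputs for α up to about 20.7°. The best published guarantee that we know for this class is Rand's 22.2° [5]. Miller, Pav and Walkington [3] reach 26.45° under an assumption on the lengths of adjacent segments. In experiments the algorithm usually halts up to 33.8° [9].

In the other direction, Pav [4] found a non-acute input that prevents termination for every α > 30°. The usual packing argument for point sets also stops at 30°. This led to the conjecture, recorded in [7], that the algorithm "terminates and produces a well-graded mesh for all α < 30°". Rand [6, 7] found counterexamples, reaching 29.10° with an input angle of 87° and 29.06° with an input angle of 60°. He reports that restricting his construction to non-acute inputs gives only 30°. Among the assumptions that might permit a better guarantee, he lists non-acute input and equal lengths for adjacent segments.

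We show that neither assumption restores the conjecture, and that the two together do not. First we rearrange Rand's construction to obtain non-termination with obtuse angles. Then we construct a periodic pattern that travels along a single segment and subdivides it at a fixed scale. This destroys grading for point sets, which satisfy both assumptions. The pattern is stable, so random point sets can set it off. Finally, we raise the termination guarantee for non-acute inputs to 26.45°, and determine the termination threshold for point sets.

## 2 Constructions with angle bound less than 30°

Two simple facts will be used throughout. A point can encroach only on a subsegment that contains its orthogonal projection. Also, splitting a subsegment replaces its diametral disk by two disks inside it, so an inserted circumcenter never encroaches later.

Our first construction arranges triangles of the following kind around a common vertex.

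**Observation 1.** *Let the triangle ouv have angle γ < 45° at v and angle 90° − γ + φ at o, where 0 ≤ φ < 45°. Then |ov| = |ou| cos φ / sin γ. Seen from o, the circumcenter lies between u and v, at angle 90° − γ from u and angle φ from v. It encroaches on ov but not on ou. If φ = 0, it is the midpoint of ov.*

*Proof.* The angle at u is 90° − φ, so the law of sines gives the length. The circumcenter is at height ½|ou| cot γ above the midpoint of ou, and at height ½|ov| tan φ above the midpoint of ov. ∎

We use essentially the four triangle shapes of Rand's Example 1 in [7], in a different cyclic order. The effect is to move his acute input angle next to a ray that carries no segment.

Let γ = 29.11°, write ψ = 4γ − 2φ, and choose φ ∈ (44°, 45°) with

$$\cos^2\varphi\,\cos\psi = 8\sin^4\gamma. \tag{1}$$

Such a φ exists: the left side is 0.4550… at 44° and 0.4477… at 45°, while the right side is 0.4481…. Note that 26.4° < ψ < 28.5°.

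Put (φ₁, φ₂, φ₃, φ₄) = (0, ψ, φ, φ), with indices modulo 4, and let θₖ = 90° − γ + φₖ. These four angles sum to 360°. Draw rays r₀, …, r₃ from the origin o, with angle θₖ from rₖ₋₁ to rₖ. For every integer k, place uₖ on rₖ so that

$$|u_0|=1,\qquad |u_k| = |u_{k-1}|\,\frac{\cos\varphi_k}{2\sin\gamma}.$$

By (1), uₖ₊₄ = uₖ/2. Any four consecutive lengths |uₖ| are within a factor of 3 of each other. The triangle Tₖ = o uₖ₋₁ uₖ₋₄ is the triangle of Observation 1 with parameter φₖ.

The input consists of the segments ou₀, ou₋₁ and ou₋₂ and the isolated vertex u₋₃. All angles between these segments exceed 104°. We enclose them in a very large square centered at o, with its sides already halved, so that the square takes no part in what follows.

Suppose that the vertices inside the square are o, u₋₃, …, uₖ₋₁, where k ≥ 1. We check first that Tₖ is Delaunay. Its circumdisk meets rₖ₋₁ and rₖ exactly up to their innermost vertices. It meets another ray beyond o only if that ray makes an acute angle with the circumcenter. This happens only for the ray r₂ when k ≡ 1. That angle is θ₂ > 87°, so the chord is shorter than 0.11|uₖ| and contains no vertex but o.

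Next we check encroachment. A subsegment not incident to o runs from some point u to 2u, so its disk is within 20° of its ray. No vertex on another ray, and no circumcenter of a Tₖ, is that close to a ray carrying a segment.

A point z at angle θ from a subsegment ov can encroach on it only if |z| ≤ |v| cos θ. Among the vertices, only those on r₁ make an acute angle with another ray that carries a segment. They do not encroach on r₂, since cos θ₂ < 0.06. They do not encroach on r₀, since they are all farther from o than its innermost vertex.

So rule (b) applies, and we may choose Tₖ whenever α > γ. If k ≡ 1, its circumcenter is uₖ, which is inserted. Otherwise the circumcenter encroaches on ouₖ₋₄ alone, and the midpoint of that subsegment is uₖ. The process never ends.

**Theorem 2.** *There is a non-acute input on which Ruppert's algorithm has an infinite execution for every α > 29.11°.*

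This example depends on the lengths of its segments. Our second construction needs only one side of the square.

Let L ≥ 4 be a power of two, and let Δ be the closed disk of radius 2L about the origin. Consider a point set that, in suitable coordinates, satisfies the following condition.

> **(S)** The bottom side of the square lies on the x-axis, and repeated halving of it produces the interval [−L, L]. The disk Δ misses the diametral disks of the other three sides. It contains exactly two input vertices, p and w.

We take p = (−1.6, 0.6). To define w, put

$$c=\Big(-\tfrac12,\ \sqrt{t-\tfrac14}\Big),\qquad w=c+\Big(-\tfrac t4,\ \sqrt{t-\tfrac{t^2}{16}}\Big),\qquad w'=w+(2,0).$$

The value of |w|² is 3.9996… at t = 1.0175 and 4.0004… at t = 1.0177. Choose t between these so that |w| = 2. Then w ≈ (−0.7544, 1.8523).

The point c is at distance √t from (−1,0), (0,0) and w. The point w′ is at distance exactly 2 from w, c and (2,0). These identities give the first two rows of the following table, whose entries are rounded.

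| Triangle | Circumcenter | Radius | Smallest angle | Least x in circumdisk | Circumdisk on x-axis |
|---|---|---|---|---|---|
| (−1,0), (0,0), w | c = (−0.500, 0.876) | 1.009 | 29.71° | −1.509 | [−1, 0] |
| w, c, (2,0) | w′ = (1.246, 1.852) | 2 | 14.61° | −0.754 | [0.491, 2] |
| c, w, w′ | e = (0.246, 1.592) | 1.033 | 29.21° | −0.788 | empty |
| e, w′, (2,0) | g = (1.017, 0.680) | 1.195 | 25.62° | −0.177 | [0.035, 2] |

The first angle is arcsin(1/(2√t)) < 29.72°. Hence all four triangles are skinny when α ≥ 29.72°.

The algorithm begins by exhausting rule (a). Vertices on the boundary of a square never encroach. The vertex p lies in the disk of [−2,0], and hence in the disks of all the intervals from which [−2,0] arises by halving. Nothing encroaches on [−1,0] or on [0,L]. So both of these become subsegments, and the following invariant holds.

> **(I)** No vertex encroaches. The interval [−1,0] is a subsegment, and all subsegments between 0 and the original point (L,0) have length at least 2. The point w is a vertex. Every other vertex of Δ off the axis has x < −1.55 and height less than 2.

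We describe a *round* that restores (I) with the origin moved two units to the right. We perform L/2 rounds, and Δ stays where it is. All the circles used lie in Δ, so neither the other sides nor the vertices outside Δ can interfere. For each triangle in the table, the last two columns show that its closed circumdisk contains no other vertex at the moment we choose it.

**Step 1.** Choose the first triangle. Its circumcenter c lies above [−1,0] at height more than ½, so it is inserted.

**Step 2.** Let [0,s] be the next subsegment. Its length s is a power of two. If s ≥ 4, consider the Delaunay triangle on this subsegment, and let (s/2, Y) be its circumcenter. Since no vertex encroaches, Y ≥ 0. Since c is not inside the circumcircle,

$$Y\le \frac{|c|^2+s/2}{2c_y}<\frac{1.02+s/2}{1.75}<\frac s2 .$$

Thus the circumcenter encroaches on [0,s]. The circumradius is less than s/√2, so the circle lies in Δ. The apex of the triangle therefore has x < 0 and height less than 2, and the angle at (s,0) is less than arctan ½ < 27°. We choose this triangle, which halves [0,s], and repeat until s = 2.

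**Step 3.** Choose the second triangle of the table, and then the third. Their circumcenters w′ and e lie above [0,2] at height more than 1, so both are inserted.

**Step 4.** Choose the fourth triangle. Its circumcenter g encroaches on [0,2], so g is rejected and (1,0) is inserted.

After we move the origin, w′ takes the place of w. The other vertices of Δ off the axis have x < −1.75 and height less than 2. So (I) holds again.

After the last round, all the points (0,0), (1,0), …, (L,0) of the original coordinates are vertices. In particular, (L/2, 0) has a neighbor at distance 1, although its local feature size is at least L/2. Each round has added at least four vertices.

The square [−9L, 7L] × [0, 16L], with only p and w inside it, satisfies (S). On this input lfs(z) is at least a constant times 1 + |z|, so ∫ lfs⁻² = O(log L).

**Theorem 3.** *For α ≥ 29.72°, Ruppert's algorithm is not well graded, even on two points in a square. For every power of two L ≥ 4 there is such an input with ∫ lfs⁻² = O(log L) on which an execution creates at least 2L vertices.*

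## 3 The grading of the algorithm on random point sets

The second construction does not need precisely placed points. We show this and then find a copy of it in a random sample. The method of locating a stable bad configuration by a second moment argument is that of Bose, Devroye, Löffler, Snoeyink and Verma [1]. Here the copy must be aligned with the subdivision of the boundary, and its scale shrinks relative to the sample spacing, so we give the calculation.

**Theorem 4.** *Let α ≥ 29.72°, and draw n independent uniform points from the unit square. With probability tending to 1, some execution creates a vertex v that has another vertex within distance 4n^(−1/9) lfs(v).*

### 3.1 Preliminaries

**Lemma 5.** *There is a δ > 0, independent of L, such that all L/2 rounds can still be performed when p and w in (S) are moved by at most δ.*

*Proof.* Regard w = (x,h) as a variable, and define c, w′, e and g as the circumcenters in the table. They depend smoothly on w near its value w\* from Section 2. The inequalities that start the process and justify a round are strict, and they do not involve L. So a round succeeds for all w in some fixed neighborhood of w\*, and it replaces w by F(w) = w′ − (2,0). It remains to show that the fixed point w\* of F is attracting.

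We have c = (−½, y) with y = (x² + x + h²)/(2h). Hence dy ≈ −0.137 dx + 0.527 dh at w\*. Write w′ = (X,H) and differentiate |w′ − w|² = |w′ − (2,0)|² = |w′ − c|². This gives

$$2.754\,dX-1.852\,dH\approx 2\,dx,\qquad 2.5\,dX-0.876\,dH\approx 0.976\,dy .$$

Solving these equations, we find, to within 0.01 in each entry,

$$DF(w^*)=\begin{pmatrix}-0.90&0.43\\-2.42&0.64\end{pmatrix}.$$

The trace has absolute value below 0.3, and the determinant lies between 0.4 and 0.52. So the eigenvalues are complex conjugates of modulus less than 1. In a suitable norm, F therefore maps every small ball about w\* into itself. ∎

### 3.2 Proof of Theorem 4

Choose powers of two L and D with ½n^(1/9) < L ≤ n^(1/9) and ½n^(−1/2) < D ≤ n^(−1/2). Consider the points of the bottom side whose abscissa lies in [0.4, 0.6] and is congruent to D modulo 4D. There are M = Θ(√n) of them.

Each of these points is the midpoint of an interval of length 2D obtained by halving. The half-disks of radius 2D about them have disjoint interiors and area A = 2πD². For large n they miss the diametral disks of the other sides.

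At the i-th point, use coordinates with unit length D/L. Let Eᵢ be the event that its half-disk contains exactly two sample points, one within δ of p and one within δ of w\*. With a = π(δD/L)², this event has probability

$$q=n(n-1)\,a^2(1-A)^{n-2}=\Theta(L^{-4}).$$

For i ≠ j,

$$\Pr(E_i\cap E_j)=n(n-1)(n-2)(n-3)\,a^4(1-2A)^{n-4}\le q^2(1-A)^{-4}.$$

The second moment inequality now gives

$$\Pr\Big(\bigcup_i E_i\Big)\ge \frac1{(1-A)^{-4}+(Mq)^{-1}}\longrightarrow 1,$$

because Mq = Θ(n^(1/18)). When some Eᵢ occurs, Lemma 5 yields a vertex v with a neighbor within distance 2 lfs(v)/L. ∎

## 4 Angle bounds that guarantee termination

We need two standard facts [8, 10]. First, when no subsegment is encroached, every circumcenter lies in the square. Second, if the center of an empty circle of radius R encroaches on a subsegment of half-length r, then R ≤ √2 r. This holds because one endpoint is within √2 r of the center.

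**Theorem 6.** *Every execution on every point set terminates if and only if α ≤ 30°.*

*Proof.* Sufficiency is the usual packing argument (compare [2, 3]). Choose h equal to the side length divided by a power of two, and smaller than every distance between disjoint features. We claim that all vertices stay at least h apart.

A skinny triangle has circumradius greater than its shortest edge, hence greater than h. A subsegment split by rule (a) has half-length at least h. A subsegment split by rule (b) has half-length more than h/√2, and hence at least h, since half-lengths are powers of two times h. A new midpoint is therefore at least h from all boundary vertices and inserted circumcenters, and it is at least h from the input points. So only finitely many vertices fit in the square.

For necessity we use a logarithmic spiral lattice, of the kind familiar from phyllotaxis. Let m be a large integer, let τ be complex, and put a = 2πi/(m − τ). We want

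$$|e^{a}-1|=|e^{\tau a}-1|=|e^{(1+\tau)a}-1|. \tag{2}$$

After division by |a|, these equations are smooth in τ and 1/m near τ = ω = e^(−2πi/3) and 1/m = 0. At 1/m = 0 they read 1 = |τ| = |1 + τ|, and these two circles cross transversally at ω. By the implicit function theorem, (2) has a solution τ → ω as m → ∞. Since Im τ < 0, we have Re a > 0.

Put zₖ = e^(−ka) for k ≥ 0. These points are distinct and lie in the unit disk. Since e^(ma) = e^(τa), equation (2) says that for k > m the point zₖ is the circumcenter of zₖ₋₁, zₖ₋ₘ and zₖ₋ₘ₋₁. The shape of this triangle does not depend on k. It tends to that of 1, ω, 1 + ω, whose smallest angle is 30°. So for any fixed α > 30° it is skinny once m is large.

To see that it is Delaunay, write zⱼ/zₖ = e^v with |Im v| ≤ π. Then v belongs to aℤ + 2πiℤ = a(ℤ + τℤ). If zⱼ lies in the closed circumdisk and j ≠ k, then 0 < |v| ≤ (1 + o(1))|a|. For large m this forces v/a to be ±1, ±τ or ±(1 + τ). Thus |j − k| is 1, m or m + 1, and the only earlier points in the disk are the three vertices.

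Take z₀, …, zₘ as input, inside a square containing the disk of radius 3 about the origin. We can then insert zₘ₊₁, zₘ₊₂, … in turn. A rejection only adds boundary vertices, which leaves the triangle intact. Only finitely many rejections occur, because the zₖ stay away from the boundary. ∎

The spiral does not use the segments. It therefore also prevents termination of Chew's second algorithm [2] for every α > 30°, where the earlier example [6] needed 30.7°.

Our last theorem reaches the angle of Miller, Pav and Walkington, for termination, without their assumption on lengths. Part (ii) of the proof is a form of their idea that several circumcenters must intervene between two splits at the same scale [3].

**Theorem 7.** *For α ≤ 26.45°, every execution on every non-acute input terminates.*

*Proof.* Put B = 2^(1/6). Since sin α < 1/(2B), a skinny triangle has circumradius more than B times its shortest edge. Suppose that some execution is infinite.

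Let d be the least distance between disjoint features. No vertex encroaches on a subsegment of half-length less than d, because the input is non-acute. Only finitely many longer subsegments are split. Let V₀ be the vertex set just after the last such split, or the input vertex set if there is none.

Each later vertex v comes from rule (b). Let its *radius* r(v) be the circumradius if v is a circumcenter, and the half-length if v is a midpoint. No earlier vertex is closer to v than r(v), so arbitrarily small radii occur. The *parent* of v is the later endpoint of a shortest edge of the chosen triangle. If the parent is in V₀, then r(v) is bounded below by a positive constant. Otherwise, the ratio of r(v) to the parent's radius exceeds B for a circumcenter, and exceeds B/√2 = 2^(−1/3) for a midpoint.

Fix η below that constant and below d/56. Following parents back from a vertex of very small radius, we find a chain of descendants with all radii below η. It starts at a midpoint of radius above η/2 and ends at a midpoint of radius below η/4.

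Cut this chain into *links*, each running from one midpoint u to the next midpoint v. The product of the ratios r(v)/r(u) over all links is less than ½. A link involves circumcenters c₁, …, cⱼ, of which the last is rejected. We need three facts about links.

**(i)** *We have r(v) > Bʲ r(u)/√2 and |uv| ≤ 14 r(v).*

The circumradii grow by factors greater than B, and the last is at most √2 r(v). Summing them gives |uv| ≤ (1 + √2/(1 − 1/B)) r(v).

**(ii)** *If u and v lie on the same segment, then r(v) ≥ 2r(u).*

Put u at the origin, as the midpoint of [−1,1] on the x-axis. Then r(v) is a power of two. By (i), the only case to exclude is r(v) = 1 with j ≤ 2. By symmetry, suppose that v lies to the right.

The first circle passes through u and has neither of (±1,0) inside it, so c₁ has abscissa at most ½. Thus c₁ cannot encroach on the subsegment of v, and j = 2. Since |c₁c₂| ≤ √2, that subsegment is [1,3].

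Put b = (1,0) and ρ = |c₁ − b| > 1, and let ν = (c₁ − b)/ρ. As c₂ lies in the disk of [1,3],

$$(c_2-b)\cdot\nu\le 1+\nu_x\le 1-\frac1{2\rho}<\frac\rho2 .$$

So c₂ is closer to b than to c₁, and its circle is not empty. This is a contradiction.

**(iii)** *If u and v lie on different arms of a cross formed by four segments at right angles, then r(v) > 2^(−1/4) r(u).*

By (i), we may assume j = 1. Put the center of the cross at the origin and u on the positive y-axis, with r(u) = 1. Suppose that r = r(v) ≤ 2^(−1/4) < 0.85. Let the circle have center (X,Y) and radius R > B.

As in (ii), Y is within ½ of the height of u. Hence Y ≥ ½ and X² ≥ R² − ¼ > 1. So v lies on a horizontal arm, say the right one, and Y ≤ r. Since X ≤ R < 2r, its subsegment is [0, 2r]. But the squared distance from (X,Y) to (2r,0) is less than 0.7² + 0.85² < B². Again the circle is not empty.

We now follow the whole chain. By (i), a link that changes segments joins two adjacent segments, and both its ends are within 14η of their common endpoint. By (i) and (ii), the chain moves at most 28η between two such links. Since 56η < d, all changes occur at the same input vertex. The midpoints of the chain therefore lie on at most four segments.

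Regard the links as a walk on these segments, and decompose it into simple cycles and one simple path. The radius of a midpoint is the length of its segment times a power of two. So the product of the ratios around a cycle is a power of two.

For a cycle of at most three links, this product exceeds ½ by (i). A cycle of four links requires a cross, and its product exceeds ½ by (iii). Every cycle thus has product at least 1. The path has at most three links, so its product exceeds ½. The total product then exceeds ½, a contradiction. ∎

## 5 Open problems

The termination threshold for non-acute inputs now lies between 26.45° and 29.11°. For point sets the termination threshold is 30°, while grading is lost by 29.72°. We do not know the exact value of either remaining threshold.

Our constructions use the freedom that the algorithm leaves in choosing a skinny triangle. It remains open whether a fixed rule, such as taking the largest circumradius first, gives a well-graded mesh for all α < 30°.
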